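\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\msr}{msr}

\title[Minimum semidefinite rank and girth]{Minimum semidefinite rank, girth, \\ and a local Perron--Frobenius theorem}
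\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Extending Rosenfeld's theorem on almost orthogonal vectors, Deaett conjectured that a connected $n$-vertex graph with minimum degree at least $2$ and girth at least $k$ has minimum semidefinite rank at least $(1-2/k)n$. We prove the conjecture for every even $k$, with the $k$-cycle as the only extremal graph when $k \ge 6$, and we disprove it for $k = 5$. For odd $k \ge 7$ we obtain the bound with $k-1$ in place of $k$.

  The lower bound comes from a local form of the Perron--Frobenius theorem. If the graph of an $n \times n$ positive semidefinite matrix is connected, and its cycles of length less than $2r$ are balanced, then the matrix has nullity at most $\max\{1, n/r\}$. Nothing is assumed about the degrees or about the magnitudes of the entries.
\end{abstract}

\maketitle

\section{Introduction}

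The \emph{graph} of a Hermitian matrix $M$, with rows and columns indexed by $V$, has vertex set $V$ and an edge between distinct $u$ and $v$ whenever $M_{uv} \ne 0$. The \emph{minimum semidefinite rank} of a graph $G$, denoted $\msr(G)$, is the least rank of a complex positive semidefinite matrix with graph $G$. In geometric terms, it is the least $d$ for which one can assign vectors in $\CC^d$ to the vertices so that two distinct vertices receive orthogonal vectors exactly when they are nonadjacent. See \cite{FH11} for a survey.

A basic lower bound on this parameter comes from discrete geometry. Erd\H{o}s asked how many nonzero vectors there can be in $\R^d$ if any three of them include an orthogonal pair, and Rosenfeld \cite{R91} showed that the answer is $2d$. Shorter proofs were later found by Pudl\'ak \cite{P02} and by Deaett \cite{D11}, who put the result in the following form.

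\begin{theorem}[\cite{R91,D11}] \label{thm:rosenfeld}
  Every connected triangle-free graph $G$ on $n \ge 2$ vertices satisfies $\msr(G) \ge n/2$.
\end{theorem}

Forbidding a large clique in place of a triangle gives no linear bound, as shown by Alon and Szegedy \cite{AS99}. In the other direction, one expects that forbidding more short cycles forces the rank to be close to $n$. Since the $k$-cycle has $\msr(C_k) = k-2$, the best one can hope for is the following.

\begin{conjecture}[{Deaett \cite{D11}; see also \cite[Conjecture~1.7]{DH17}}] \label{conj:deaett}
  Let $k \ge 4$. If $G$ is a connected $n$-vertex graph with minimum degree at least $2$ and girth at least $k$, then
  \[
    \msr(G) \ge \left(1 - \frac{2}{k}\right) n.
  \]
\end{conjecture}

The case $k = 4$ is Theorem~\ref{thm:rosenfeld}. For $k = 5$, the Petersen graph meets the bound with equality. For $k = 6$, Deaett and Hall \cite{DH17} verified the conjecture for the Heawood graph by showing that its minimum semidefinite rank is $10$, and they extended their method to give a lower bound for incidence graphs of Steiner triple systems. As far as we know, the conjecture had not been decided for any $k > 4$.

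Our main result proves Conjecture~\ref{conj:deaett} for all even $k$ and disproves it for $k = 5$.

\begin{theorem} \label{thm:main} \leavevmode
  \begin{enumerate}[label=(\alph*)]
    \item \label{thm:main-even} Let $r \ge 2$ be an integer. If $G$ is a connected $n$-vertex graph that contains a cycle and has girth at least $2r$, then
    \[
      \msr(G) \ge \left(1 - \frac{1}{r}\right) n.
    \]
    For $r \ge 3$, equality holds if and only if $G = C_{2r}$.
    \item \label{thm:main-five} For every $q = 5^m$ with $m \ge 1$, there is a connected $(q+2)$-regular graph $G$ of girth $5$ on $n = 2q^2$ vertices with $\msr(G) \le 3n/5 - 1$. There are also infinitely many connected graphs $G$ of girth $5$ and minimum degree $7$ with $\msr(G) < 29n/49$, where $n$ is the number of vertices.
  \end{enumerate}
\end{theorem}

\begin{remark}
  We do not decide Conjecture~\ref{conj:deaett} for odd $k \ge 7$. For these $k$, part \ref{thm:main-even} and the $k$-cycle show that the optimal constant lies between $1 - 2/(k-1)$ and $1 - 2/k$. All our examples are real matrices, so Theorem~\ref{thm:main} also holds for the real version of $\msr$.
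\end{remark}

Part \ref{thm:main-even} does not really need the absence of short cycles. It is enough that they carry the right signs, in the sense of Harary \cite{H53}.

\begin{definition}
  Let $M$ be a Hermitian matrix. A cycle $v_1 v_2 \cdots v_\ell$ in the graph of $M$ is \emph{balanced} if $(-M_{v_1v_2})(-M_{v_2v_3}) \cdots (-M_{v_\ell v_1})$ is a positive real number.
\end{definition}

Write $\nul M$ for the dimension of the kernel of $M$. If $M$ is positive semidefinite, its graph is connected, and \emph{every} cycle is balanced, then the Perron--Frobenius theorem gives $\nul M \le 1$. The next result says what survives when only the short cycles are known to be balanced.

\begin{theorem} \label{thm:local-pf}
  Let $r \ge 2$ be an integer, and let $M$ be an $n \times n$ Hermitian positive semidefinite matrix whose graph $G$ is connected. If every cycle of length less than $2r$ is balanced, then
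  \[
    \nul M \le \max\set{1, n/r}.
  \]
  Moreover, if $r \ge 3$ and $\nul M = n/r > 1$, then $G = C_{2r}$.
\end{theorem}

Let $A$ be the adjacency matrix of a signed or unsigned graph, with largest eigenvalue $\lambda_1$ and smallest eigenvalue $\lambda_n$. Taking $M = \lambda_1 I - A$ or $M = A - \lambda_n I$ gives the following bounds on multiplicities. They remain true with arbitrary positive edge weights.

\begin{corollary} \label{cor:mult}
  Let $n \ge r \ge 2$ be integers.
  \begin{enumerate}[label=(\alph*)]
    \item If a connected $n$-vertex signed graph has no negative cycle of length less than $2r$, then its largest eigenvalue has multiplicity at most $n/r$.
    \item If a connected $n$-vertex graph has no odd cycle of length less than $2r+1$, then its smallest eigenvalue has multiplicity at most $n/r$.
  \end{enumerate}
\end{corollary}

\begin{remark}
  The usual combinatorial upper bound on $n - \msr(G)$ is the positive semidefinite zero forcing number, which is at least the treewidth \cite{BBF13}. Ramanujan graphs of fixed degree and logarithmic girth \cite{LPS88} have treewidth $\Omega(n)$, whereas Theorem~\ref{thm:main} gives $n - \msr(G) = O(n/\log n)$. So zero forcing can be off by an unbounded factor on graphs of large girth.
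\end{remark}

Let us describe the proof of Theorem~\ref{thm:local-pf}. Normalize $M$ to have unit diagonal. Theorem~\ref{thm:rosenfeld} can be proved by taking the trace of a cubic polynomial in $M$, and it is tempting to use polynomials of higher degree for larger girth. However, no fixed polynomial can work. Whatever the girth, $M$ may be arbitrarily close to a direct sum of singular $2 \times 2$ blocks, and then half of its eigenvalues are arbitrarily close to zero.

Instead of weighting walks by their length, as a polynomial does, we weight them by the number of distinct vertices that they visit. This produces a matrix $K$ that fixes the kernel of $M$. Although $K$ is not Hermitian, it has real spectrum, and so $\nul M \le \tr K^2$. Each diagonal entry of $K^2$ is determined by a ball of radius $r-1$, and we bound it by $1/r$ using the Perron vector of that ball.

Bounding rank through the trace of a square is a standard device (see \cite{A09}), as is bounding first passage weights by a positive superharmonic function (see \cite{W00}). The number of distinct vertices on a walk was used in a multiplicity problem by McKenzie, Rasmussen, and Srivastava \cite{MRS21}, who studied closed walks of a given length in order to bound second eigenvalue multiplicities.

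In Section~\ref{sec:nonnegative} we relate $M$ to nonnegative matrices on balls. In Section~\ref{sec:walks} we construct $K$. In Section~\ref{sec:moment} we estimate $\tr K^2$ and prove Theorem~\ref{thm:local-pf}. In Section~\ref{sec:examples} we give the examples and complete the proof of Theorem~\ref{thm:main}.

\section{Connection to nonnegative matrices} \label{sec:nonnegative}

Throughout Sections~\ref{sec:nonnegative}--\ref{sec:moment}, we fix $r$, $M$, and $G$ as in Theorem~\ref{thm:local-pf}, and we write $V$ for the vertex set of $G$. There is nothing to prove when $\nul M \le 1$, so we assume that
\[
  \nul M \ge 2.
\]
In particular $n \ge 2$, and so every row of $M$ has a nonzero off-diagonal entry. As $M$ is positive semidefinite, its diagonal entries are positive. Multiplying $M$ on both sides by a positive diagonal matrix affects neither the hypotheses nor the nullity. Hence we may also assume that
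\[
  M = I - U,
\]
where $U$ is Hermitian with zero diagonal. Thus every eigenvalue of $U$ is at most $1$, and a cycle is balanced if and only if the product of the entries of $U$ along it is a positive real number.

We write $\abs{U}$ for the entrywise absolute value of $U$, and $U[S]$ for the principal submatrix on $S \subseteq V$. A set $S$ is \emph{connected} if the induced subgraph $G[S]$ is connected. For $v \in V$, let $B_v$ be the set of vertices at distance at most $r-1$ from $v$. This set is connected, and it contains every connected set of at most $r$ vertices that contains $v$.

We use the Perron--Frobenius theorem in the following form (see \cite[Chapter~8]{HJ13}). If a symmetric matrix with nonnegative entries has a connected graph, then its spectral radius is a simple eigenvalue with a positive eigenvector, and every proper principal submatrix has strictly smaller spectral radius.

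\begin{lemma} \label{lem:switch}
  For every $v \in V$, there is a diagonal unitary matrix $D$ such that
  \[
    (D^* U D)[B_v] = \abs{U}[B_v].
  \]
  Consequently the spectral radius of $\abs{U}[B_v]$ is at most $1$.
\end{lemma}

\begin{proof}
  Let $T$ be a breadth-first search tree of $G[B_v]$ rooted at $v$. Its depth is at most $r-1$. Working outward from $v$, choose the entries of $D$ so that $D^*UD$ is positive on the edges of $T$. Every other edge of $G[B_v]$ forms, with a path in $T$, a cycle of length at most $2r-1$. This cycle is balanced, and conjugation by $D$ preserves the product of the entries along it. So $D^*UD$ is positive on that edge as well.

  It follows that $\abs{U}[B_v]$ is similar to $U[B_v]$, whose eigenvalues are at most $1$. The spectral radius of $\abs{U}[B_v]$ is one of these eigenvalues.
\end{proof}

\begin{lemma} \label{lem:subcritical}
  For every connected set $S$ with $1 \le \abs{S} < r$, the spectral radius of $\abs{U}[S]$ is less than $1$.
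\end{lemma}

\begin{proof}
  Pick $v \in S$. If $B_v = V$, then by Lemma~\ref{lem:switch} and the Perron--Frobenius theorem, the largest eigenvalue of $U$ is simple, contrary to $\nul M \ge 2$. So some vertex is at distance exactly $r$ from $v$, and hence $\abs{B_v} \ge r$. Therefore $S$ is a proper subset of $B_v$, and the claim follows from Lemma~\ref{lem:switch} and the Perron--Frobenius theorem.
\end{proof}

\section{Walks with small support} \label{sec:walks}

For a walk $\gamma = (v_0, v_1, \dots, v_\ell)$ in $G$, where $\ell \ge 0$, define its \emph{weight} and its \emph{support size} by
\[
  w(\gamma) = U_{v_0v_1} U_{v_1v_2} \cdots U_{v_{\ell-1}v_\ell}
  \qquad\text{and}\qquad
  s(\gamma) = \abs{\set{v_0, \dots, v_\ell}}.
\]
A walk of length $0$ has weight $1$.

The sum of $\abs{w(\gamma)}$ over all walks in $G[S]$ is the sum of the entries of $\sum_{\ell \ge 0} (\abs{U}[S])^\ell$. By Lemma~\ref{lem:subcritical}, this is finite when $S$ is connected and $\abs{S} < r$. There are finitely many such $S$, so
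\[
  \sum_{\gamma \colon s(\gamma) < r} \abs{w(\gamma)} < \infty.
\]
This justifies the next definition and the rearrangements that follow it.

\begin{definition} \label{def:YK}
  Let $\phi(s) = \max\set{1 - s/r, 0}$. Define the matrices $Y$ and $K$ by
  \[
    Y_{uv} = \sum_{\gamma \colon u \to v} \phi(s(\gamma))\, w(\gamma)
    \qquad\text{and}\qquad
    K = I - YM,
  \]
  where the sum is over all walks from $u$ to $v$.
\end{definition}

Reversing a walk conjugates its weight and preserves its support size. Hence $Y$ is Hermitian.

\begin{lemma} \label{lem:trace}
  We have $\nul M \le \tr K^2$.
\end{lemma}

\begin{proof}
  The matrix $Z = I - M^{1/2} Y M^{1/2}$ is Hermitian and fixes every vector in the kernel of $M$. So its eigenvalues are real, and at least $\nul M$ of them equal $1$. By the cyclic property of the trace,
  \[
    \nul M \le \tr Z^2 = n - 2\tr(YM) + \tr(YMYM) = \tr K^2. \qedhere
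  \]
\end{proof}

A \emph{first passage walk} from $u$ to $v$ is a walk from $u$ to $v$ in which $v$ appears only as the last vertex. The only first passage walk from $v$ to itself is the one of length $0$. Let $\mathcal F(u,v)$ be the set of first passage walks $\gamma$ from $u$ to $v$ with $s(\gamma) \le r$.

\begin{lemma} \label{lem:formula}
  For all $u, v \in V$,
  \[
    K_{uv} = \frac{1}{r} \sum_{\gamma \in \mathcal F(u,v)} w(\gamma).
  \]
\end{lemma}

\begin{proof}
  For $\gamma = (v_0, \dots, v_\ell)$, put $s^-(\gamma) = \abs{\set{v_0, \dots, v_{\ell-1}}}$, which is $0$ when $\ell = 0$. Splitting off the last step of each walk of positive length, and using $\phi(0) = 1$, we get
  \[
    (I + YU)_{uv} = \sum_{\gamma \colon u \to v} \phi(s^-(\gamma))\, w(\gamma).
  \]
  Since $K = I + YU - Y$, it follows that
  \[
    K_{uv} = \sum_{\gamma \colon u \to v} \bigl(\phi(s^-(\gamma)) - \phi(s(\gamma))\bigr)\, w(\gamma).
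  \]
  If $\gamma$ is not a first passage walk, then $s^-(\gamma) = s(\gamma)$ and its coefficient vanishes. Otherwise $s^-(\gamma) = s(\gamma) - 1$, and the coefficient is $1/r$ when $s(\gamma) \le r$ and $0$ when $s(\gamma) > r$.
\end{proof}

\section{Second moment argument} \label{sec:moment}

We now bound $\tr K^2$ one diagonal entry at a time.

\begin{lemma} \label{lem:diagonal}
  For every $v \in V$, the entry $(K^2)_{vv}$ is real and satisfies
  \[
    (K^2)_{vv} \le 1/r.
  \]
  The inequality is strict if some component of $G[B_v \setminus \set{v}]$ has at least $r$ vertices.
\end{lemma}

\begin{proof}
  Write $B = B_v$. Replacing $U$ by $D^*UD$, where $D$ is diagonal and unitary, replaces $Y$ and $K$ by $D^*YD$ and $D^*KD$, and so it does not change $(K^2)_{vv}$. By Lemma~\ref{lem:switch}, we may therefore assume that $U[B] = \abs{U}[B]$. Every walk in $G[B]$ now has positive weight.

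  A walk that starts or ends at $v$ and has support size at most $r$ stays inside $B$. By Definition~\ref{def:YK} and Lemma~\ref{lem:formula}, the entries $Y_{vu}$, $K_{vu}$, and $K_{uv}$ are thus nonnegative for $u \in B$ and zero for $u \notin B$.

  Let $\rho \le 1$ be the spectral radius of $U[B]$. Let $h$ be the corresponding positive eigenvector, scaled so that $h_v = 1$, and extended by zero outside $B$. For $u \in B$ we have $(Mh)_u = (1-\rho)h_u \ge 0$. Therefore
  \begin{equation} \label{eq:row}
    \sum_{u \in B} K_{vu} h_u = (Kh)_v = h_v - \sum_{u \in B} Y_{vu} (Mh)_u \le 1.
  \end{equation}

  For $u \in B$, let $F_\ell(u)$ be the total weight of the first passage walks from $u$ to $v$ in $G[B]$ of length at most $\ell$. We claim that $F_\ell(u) \le h_u$. For $u = v$, both sides equal $1$. For $u \ne v$ we have $F_0(u) = 0$, and by induction on $\ell$,
  \[
    F_{\ell+1}(u) = \sum_{z \in B} U_{uz} F_\ell(z) \le \sum_{z \in B} U_{uz} h_z = \rho h_u \le h_u.
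  \]
  So the first passage walks from $u$ to $v$ in $G[B]$ have total weight at most $h_u$. They include all members of $\mathcal F(u,v)$, and so Lemma~\ref{lem:formula} gives
  \begin{equation} \label{eq:column}
    K_{uv} \le h_u / r \qquad \text{for every } u \in B.
  \end{equation}
  From \eqref{eq:column} and \eqref{eq:row} we obtain
  \begin{equation} \label{eq:combine}
    (K^2)_{vv} = \sum_{u \in B} K_{vu} K_{uv} \le \frac{1}{r} \sum_{u \in B} K_{vu} h_u \le \frac{1}{r}.
  \end{equation}

  Finally, suppose that a component of $G[B \setminus \set{v}]$ has at least $r$ vertices. As $B$ is connected, this component contains a neighbor $u$ of $v$. Take a closed walk from $u$ inside the component that visits all of its vertices, and append a step to $v$. The result is a first passage walk in $G[B]$ of positive weight that does not belong to $\mathcal F(u,v)$. Hence \eqref{eq:column} is strict for this $u$. Since $K_{vu} \ge U_{vu}/r > 0$, the first inequality in \eqref{eq:combine} is strict.
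\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-pf}]
  Recall that we may assume $\nul M \ge 2$. Lemmas~\ref{lem:trace} and~\ref{lem:diagonal} give
  \begin{equation} \label{eq:final}
    \nul M \le \sum_{v \in V} (K^2)_{vv} \le \frac{n}{r},
  \end{equation}
  which proves the first assertion.

  Now suppose that $r \ge 3$ and $\nul M = n/r > 1$. Some cycle is unbalanced, since otherwise the first assertion, with $n$ in place of $r$, would give $\nul M \le 1$. Let $C$ be a shortest unbalanced cycle. Its length is at least $2r$. It has no chord, because a chord would split it into two shorter cycles, both balanced, and then $C$ would be balanced too.

  Assume for contradiction that $G \ne C$. As $G$ is connected, some vertex $z$ of $C$ has a neighbor $z'$ outside $C$. Choose consecutive vertices $v, z_1, \dots, z_{r-1}$ of $C$ with $z_1 = z$. Because $r - 1 \ge 2$, the $r$ vertices $z', z_1, \dots, z_{r-1}$ form a connected subset of $B_v \setminus \set{v}$. By Lemma~\ref{lem:diagonal}, the second inequality in \eqref{eq:final} is strict, a contradiction.

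  Thus $G = C$. A vector in the kernel of $M$ is then determined by its entries at two consecutive vertices, so $n/r = \nul M \le 2$. Together with $n \ge 2r$, this gives $G = C_{2r}$.
\end{proof}

\section{Graphs with small semidefinite rank} \label{sec:examples}

We begin with the well-known example that makes our bound sharp.

\begin{example} \label{ex:cycle}
  Let $A$ be the adjacency matrix of the cycle on $0, 1, \dots, k-1$, with the sign of the edge between $k-1$ and $0$ reversed. For each $\zeta \in \CC$ with $\zeta^k = -1$, the vector $(1, \zeta, \dots, \zeta^{k-1})$ is an eigenvector of $A$ with eigenvalue $\zeta + \zeta^{-1}$. Hence $2\cos(\pi/k) I - A$ is a positive semidefinite matrix with graph $C_k$ and nullity $2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main-even}]
  Since $G$ contains a cycle, we have $n \ge 2r$. Every positive semidefinite matrix with graph $G$ satisfies the balance hypothesis of Theorem~\ref{thm:local-pf} vacuously, and so it has rank at least $n - n/r$. For $r \ge 3$, equality forces $G = C_{2r}$. Conversely, Example~\ref{ex:cycle} shows that $C_{2r}$ attains equality.
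\end{proof}

For girth $5$ we use the Hoffman--Singleton graph \cite{HS60} and a generalization of it that goes back to Murty \cite{M79}.

\begin{example} \label{ex:five}
  Let $q = 5^m$. The vertices of $G_q$ are the \emph{points} $(x,y) \in \F_q^2$ and the \emph{lines} $[a,b] \in \F_q^2$. Its edges join
  \begin{enumerate}
    \item $(x,y)$ to $(x, y \pm 1)$,
    \item $[a,b]$ to $[a, b \pm 2]$, and
    \item $(x,y)$ to $[a,b]$ whenever $y = ax + b$.
  \end{enumerate}
  The graph $G_5$ is the Hoffman--Singleton graph.
\end{example}

The graph $G_q$ has $2q^2$ vertices and is $(q+2)$-regular. It is connected, since any two points with different first coordinates lie on a common line.

Let us check that its girth is $5$. The edges of types (1) and (2) form disjoint $5$-cycles. Any other cycle of length at most $4$ has two or four edges of type (3). Four is impossible, since two points lie on at most one line. Suppose there are two. If the remaining edges all have the same type, then either two points with the same $x$ lie on a line, or two lines with the same $a$ share a point, and neither can happen. If the remaining edges are one of type (1) and one of type (2), then $\pm 1 = \pm 2$ in $\F_q$ for some choice of signs, which is false.

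\begin{proposition} \label{prop:five}
  There is a real positive semidefinite matrix with graph $G_q$ and nullity $4q^2/5 + 1$.
\end{proposition}

\begin{proof}
  By the intermediate value theorem, there is $\alpha > (1+\sqrt5)/2$ with $(\alpha+2)^2 = q(\alpha^2 - \alpha - 1)$. Set $\beta = (\alpha+2)/q$, so that
  \begin{equation} \label{eq:parameters}
    \alpha + 2 = \beta q \qquad\text{and}\qquad \alpha^2 - \alpha - 1 = \beta^2 q.
  \end{equation}
  Let $M$ be the matrix with graph $G_q$ that has $\alpha$ on the diagonal, $1$ on the edges of types (1) and (2), and $\beta$ on the edges of type (3).

  For each additive character $\chi$ of $\F_q$, let $W_\chi$ be the space of vectors that take the value $\chi(y) f(x)$ at $(x,y)$ and $\chi(b) g(a)$ at $[a,b]$, where $f, g \colon \F_q \to \CC$ are arbitrary. These $q$ spaces give an orthogonal decomposition of $\CC^{V(G_q)}$. Each is invariant under $M$, which acts on the pair $(f,g)$ by
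  \[
    \begin{pmatrix} (\alpha + c) I & \beta N \\ \beta N^* & (\alpha + d) I \end{pmatrix},
  \]
  where $c = \chi(1) + \chi(-1)$, $d = \chi(2) + \chi(-2)$, and $N = (\chi(-ax))_{x,a \in \F_q}$. This matrix is unitarily similar to the direct sum of the $q$ blocks
  \[
    \begin{pmatrix} \alpha + c & \beta\sigma \\ \beta\sigma & \alpha + d \end{pmatrix},
  \]
  where $\sigma$ runs over the singular values of $N$. These all equal $\sqrt q$ if $\chi$ is nontrivial, and they are $q, 0, \dots, 0$ if $\chi$ is trivial. We consider two cases.

  \medskip
  \noindent\textbf{Case $\chi(1) \ne 1$.} There are $4q/5$ such characters. Here $\chi(1)$ is a primitive fifth root of unity, so $\set{c,d} = \set{(-1 \pm \sqrt5)/2}$. Each block has positive diagonal and, by \eqref{eq:parameters}, determinant $\alpha^2 - \alpha - 1 - \beta^2 q = 0$. So each of these $4q^2/5$ blocks is positive semidefinite with nullity $1$.

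  \medskip
  \noindent\textbf{Case $\chi(1) = 1$.} Here $c = d = 2$. By \eqref{eq:parameters}, each block has eigenvalues $\beta(q \pm \sigma) \ge 0$. The eigenvalue $0$ occurs exactly once, for the trivial character and $\sigma = q$.

  \medskip
  Hence $M$ is positive semidefinite and $\nul M = 4q^2/5 + 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main-five}]
  With $n = 2q^2$, Proposition~\ref{prop:five} gives $\msr(G_q) \le 3n/5 - 1$.

  In particular, $G_5$ has $50$ vertices and is the graph of a positive semidefinite matrix of rank $29$. For $t \ge 1$, let $G$ be the union of $t$ copies of $G_5$ that share one vertex and are otherwise disjoint. Then $G$ is connected, has $n = 49t + 1$ vertices, and has girth $5$ and minimum degree $7$. Extend the $t$ matrices by zeros and add them. The sum is positive semidefinite, has graph $G$, and has rank at most $29t < 29n/49$.
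\end{proof}

\begin{thebibliography}{99}

\bibitem{A09}
Noga Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{AS99}
Noga Alon and Mario Szegedy, \emph{Large sets of nearly orthogonal vectors}, Graphs Combin. \textbf{15} (1999), 1--4.

\bibitem{BBF13}
Francesco Barioli, Wayne Barrett, Shaun~M. Fallat, H.~Tracy Hall, Leslie Hogben, Bryan Shader, P.~van~den Driessche, and Hein van~der Holst, \emph{Parameters related to tree-width, zero forcing, and maximum nullity of a graph}, J. Graph Theory \textbf{72} (2013), 146--177.

\bibitem{D11}
Louis Deaett, \emph{The minimum semidefinite rank of a triangle-free graph}, Linear Algebra Appl. \textbf{434} (2011), 1945--1955.

\bibitem{DH17}
Louis Deaett and H.~Tracy Hall, \emph{Orthogonal representations of {S}teiner triple system incidence graphs}, arXiv:1708.07741.

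\bibitem{FH11}
Shaun Fallat and Leslie Hogben, \emph{Variants on the minimum rank problem: a survey {II}}, arXiv:1102.5142.

\bibitem{H53}
Frank Harary, \emph{On the notion of balance of a signed graph}, Michigan Math. J. \textbf{2} (1953/54), 143--146.

\bibitem{HS60}
A.~J. Hoffman and R.~R. Singleton, \emph{On {M}oore graphs with diameters $2$ and $3$}, IBM J. Res. Develop. \textbf{4} (1960), 497--504.

\bibitem{HJ13}
Roger~A. Horn and Charles~R. Johnson, \emph{Matrix analysis}, second ed., Cambridge University Press, 2013.

\bibitem{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{MRS21}
Theo McKenzie, Peter M.~R. Rasmussen, and Nikhil Srivastava, \emph{Support of closed walks and second eigenvalue multiplicity of the normalized adjacency matrix}, arXiv:2007.12819.

\bibitem{M79}
U.~S.~R. Murty, \emph{A generalization of the {H}offman--{S}ingleton graph}, Ars Combin. \textbf{7} (1979), 191--193.

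\bibitem{P02}
Pavel Pudl\'ak, \emph{Cycles of nonzero elements in low rank matrices}, Combinatorica \textbf{22} (2002), 321--334.

\bibitem{R91}
Moshe Rosenfeld, \emph{Almost orthogonal lines in {$E^d$}}, Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., 1991, pp.~489--492.

\bibitem{W00}
Wolfgang Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
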